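\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Fpt}{\mathbf{F}_p^\times}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\what}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\lf}{\lambda_f}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
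\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}
\title{Algebraic twists with composite moduli without the delta method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, with slightly stronger conclusions, of the two theorems of Lin and Michel on twists of automorphic coefficients by trace functions of composite moduli.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_\pi(n)$ be the coefficients of an automorphic $L$-function of degree $d$, let $K$ be a function of algebraic origin modulo $q$, and let $V$ be a smooth weight. One looks for cancellation in
$$\sum_{n\geq1}\lambda_\pi(n)K(n)V\left(\frac nX\right)$$
when $X$ lies below the convexity range $q^{d/2}$. For $q$ prime this was obtained by Fouvry, Kowalski and Michel \cite{FKM} for $\GL_2$, by Kowalski, Lin, Michel and Sawin \cite{KLMS} for $\GL_3$, and by Lin, Michel and Sawin \cite{LMS} for $\GL_3\times\GL_2$.

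\subsubsection*{Composite moduli}
Lin and Michel \cite{LM} showed that a suitable factorisation of $q$ gives access to shorter sums, down to $X=q^{2/3+\delta}$ for $\GL_2$ and $X=q^{12/5+\delta}$ for $\GL_3\times\GL_2$. Their proofs, like that of the sequel \cite{LM2} on $\GL_3$, rest on the delta method. In this paper we reprove both theorems of \cite{LM} by simpler arguments. The following data are fixed throughout.
\begin{itemize}
\item A Hecke cusp form $f$ of level $1$, holomorphic or Maass, with Hecke eigenvalues $\lf(n)$.
\item A product $q=q_0q_1$ of two distinct primes, and a function $K=K_0K_1$. Here $K_1:\Zz/q_1\Zz\to\Cc$ is arbitrary, and $K_0$ is the trace function of a geometrically irreducible middle extension Fourier sheaf $\mcF$ on $\mathbf{A}^1_{\mathbf{F}_{q_0}}$, pure of weight $0$ and of conductor $C_0$.
\item A number $Z\geq1$ and a smooth function $V$, supported in $[1,2]$, with $V^{(j)}\ll_jZ^j$ for $j\geq0$.
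\end{itemize}
We put
$$\what{K_i}(b)=q_i^{-1/2}\sum_{x\bmod q_i}K_i(x)e\left(\frac{bx}{q_i}\right),\qquad \|K_1\|_2^2=\frac1{q_1}\sum_{x\bmod q_1}|K_1(x)|^2.$$
By Parseval's identity, $\|K_1\|_2\leq\|\what{K_1}\|_\infty$.

\begin{theorem}\label{thm1}
Suppose that the automorphism group of the Fourier transform $\what\mcF$ is trivial. Then for $X\geq1$,
$$\sum_{n\geq1}\lf(n)K(n)V\left(\frac nX\right)\ll_{f,C_0}\|K_1\|_2\left(X^{1/2}q_0^{1/2}+Z^{1/2}X^{1/2}q^{1/2}q_0^{-1/4}\right).$$
\end{theorem}

\begin{remark}
This contains \cite[Thm.~1.1]{LM}, which requires the further condition (MO) of \cite{LMS} and gives the bound
$$\|\what{K_1}\|_\infty X^{o(1)}\left(Z^{1/2}X^{1/2}q_0^{1/2}+ZX^{1/2}q^{1/2}q_0^{-1/4}+Zq^{1/2}q_0^{1/4}\right).$$
\end{remark}

\begin{theorem}\label{thm2}
Let $\varphi$ be a Hecke--Maass cusp form for $\SL_3(\Zz)$, and suppose that $\mcF$ is good in the sense of \cite[\S1]{LMS}. Then for $X\geq1$,
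\begin{multline*}
\sum_{n\geq1,\,r\neq0}\lambda_\varphi(n,r)\lf(n)K(nr^2)V\left(\frac{nr^2}X\right)\\
\ll_{\varphi,f,\|K_1\|_\infty,C_0}X^{o(1)}\left(Z^{3/2}X^{3/4}q_0^{3/4}+\frac{Z^{1/2}X}{q_0^{1/4}}+\frac{Z^{1/2}X^{3/4}q}{q_0^{1/2}}\right).
\end{multline*}
\end{theorem}

\begin{remark}
This contains \cite[Thm.~1.6]{LM}. There one assumes $X\geq Z^4q^2q_0^{1/2}$, every term carries $Z^2$, and there is a fourth term involving the bound towards the Ramanujan conjecture on $\GL_3$.
\end{remark}

\subsubsection*{Principle of the proofs}
The sum in Theorem \ref{thm1} is an average of the twisted form $\Phi$, with coefficients $\lf(n)K_0(n)$, over $q_1$ boxes in the upper half-plane. For $\gamma\in\SL_2(\Zz)$, the value $\Phi(\gamma z)$ is the pairing of a M\"obius translate of $\what{K_0}$ with a bounded vector that does not depend on $\gamma$. These translates are almost orthogonal. So we fold the boxes into the fundamental domain and apply Bessel's inequality. This replaces the delta symbol of \cite{AHLS}, the auxiliary primes, the Voronoi summation and the two Poisson summations of \cite{LM}.

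For Theorem \ref{thm2}, a non-negative partition of unity replaces the delta symbol. The degenerate moduli are then removed together by the Cauchy--Schwarz inequality. We also keep the sum over $r$ intact, which turns the $\GL_3$ Voronoi formula into a finite Fourier expansion. The spacing of Farey fractions then replaces the character sums to composite moduli, and Plancherel's formula replaces the analysis of oscillatory integrals.

From algebraic geometry we quote the published bounds \eqref{corr}, \eqref{mean} and \eqref{LMS} for complete sums modulo $q_0$, on which \cite{LM} also relies. None of the analytic estimates proved in \cite{LM} or \cite{LMS} is used.

\subsubsection*{Earlier work}
The correlation sums \eqref{corr} and the link between algebraic twists and Hecke orbits are due to \cite{FKM}. Bounding a twist through the values of the form on a horocycle follows Venkatesh \cite{Ven}. Folding is a geometric counterpart of the Farey dissections of Jutila \cite{Jut} and of Blomer and Mili\'cevi\'c \cite{BM}, and the shifts at the end of \S\ref{secboxes} are in the spirit of the sliding sums of \cite{FKM2}. Lin and Michel remark that an amplified second moment, as in \cite{FKM}, would also give results like Theorem \ref{thm1}. That route (see also \cite{Nad}) goes through a trace formula, which we do not need.

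The outline of the proof of Theorem \ref{thm2} (moduli divisible by $q_0$, then Voronoi, Cauchy--Schwarz and Poisson in the $\GL_3$ variable) comes from \cite{Mun,Sha,LMS,LM}. Grouping $r$ with the modulus is also not new. It underlies the proof of the Voronoi formula in \cite{MS} and its use by Blomer and Khan \cite{BK}, and Han \cite{Han} has recently combined it with a delta symbol in the spectral aspect.

\begin{notation}
We write $p=q_0$, $l=q_1$, $\Gamma=\SL_2(\Zz)$, $z=x+iy$ and $d\mu=y^{-2}dx\,dy$. Implied constants may depend on the quantities indicated in the theorem being proved and on the constants in the bounds for $V^{(j)}$. We write $A\lesssim B$ for $A\ll_\eps X^\eps B$.
\end{notation}

\section{Proof of Theorem \ref{thm1}}

\subsection{The twisted form}\label{secform}
Let $k_f$ be the weight of $f$ (zero for a Maass form). For $g=\smat abcd\in\GL_2^+(\Rr)$ we use the action
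$$(F|g)(z)=\left(\frac{cz+d}{|cz+d|}\right)^{-k_f}F(gz).$$
The function $F(z)=y^{k_f/2}f(z)$ is bounded and $\Gamma$-invariant. After scaling $f$,
$$F(z)=\sum_{n\neq0}\frac{\lf(|n|)}{|n|^{1/2}}W(ny)e(nx),$$
where for $y>0$ the function $W(y)$ is $y^{k_f/2}e^{-2\pi y}$ or $y^{1/2}K_{it_f}(2\pi y)$, and $W(-y)$ is $0$ or $\pm W(y)$. Fix $y_0\geq1$ such that $W>0$ on $[y_0,\infty)$. For $y_0\leq v\leq2y_0$ the function
$$V_v(\xi)=\xi^{1/2}V(\xi)/W(v\xi)$$
satisfies the same conditions as $V$.

For $b\in\mathbf{P}^1(\Fp)$ let $F_b=F|g_b$, where $g_b=\smat1{-b}0p$ and $g_\infty=\smat p001$. Put $\what{K_0}(\infty)=0$ and
$$\Phi(z)=p^{-1/2}\sum_b\what{K_0}(b)F_b(z)=\sum_{n\neq0}\frac{\lf(|n|)K_0(n)}{|n|^{1/2}}W\left(\frac{ny}p\right)e\left(\frac{nx}p\right).$$
The hypothesis on $\what\mcF$ enters only through the following consequence of Deligne's theorem (\cite[\S9]{FKM}, \cite[Prop.~7.2]{FKMS}):
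\begin{equation}\label{corr}
\|\what{K_0}\|_\infty\ll1,\qquad\sum_b\what{K_0}(\gamma b)\ov{\what{K_0}(b)}\ll p^{1/2}\quad\text{for }1\neq\gamma\in\PGL_2(\Fp).
\end{equation}

\begin{lemma}\label{bessel}
Let $\Sigma$ be a finite family of elements of $\Gamma$, repetitions allowed, with at most $m$ members in each congruence class modulo $p$. Then for every $z$,
$$\sum_{\gamma\in\Sigma}|\Phi(\gamma z)|^2\ll mp+|\Sigma|p^{1/2}.$$
\end{lemma}

\begin{proof}
The coset $\Gamma g$ of an integral matrix of determinant $p$ is determined by the kernel of $g$ modulo $p$, and the kernel of $g_b$ is the line $b$. Hence $F_b|\gamma=F_{\gamma^{-1}b}$, and
$$|\Phi(\gamma z)|=\Bigl|\sum_bv_\gamma(b)F_b(z)\Bigr|,\qquad v_\gamma(b)=p^{-1/2}\what{K_0}(\gamma b).$$
By \eqref{corr}, $\langle v_\gamma,v_{\gamma'}\rangle$ is always $O(1)$, and it is $O(p^{-1/2})$ unless $\gamma'\equiv\pm\gamma\bmod p$. The norm of the Gram matrix of the $v_\gamma$ is at most its largest absolute row sum, which is $O(m+|\Sigma|p^{-1/2})$. Since $\sum_b|F_b(z)|^2\ll p$, the lemma follows.
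\end{proof}

\subsection{The mean square on boxes}\label{secboxes}

\begin{proposition}\label{boxes}
Let $0<Y\leq1\leq H$ and $\mcB=\{|x|\leq HY,\ Y\leq y\leq2Y\}$. Then
$$I:=\sum_{k=0}^{l-1}\int_\mcB\Bigl|\Phi\Bigl(z+\frac{pk}l\Bigr)\Bigr|^2d\mu\ll p+Hlp^{1/2}.$$
\end{proposition}

\begin{proof}
\emph{The case $Y\geq1/(6Hlp)$.} Let $\mcD$ be the standard fundamental domain. For $z\in\mcD$, let $\Sigma(z)$ be the family containing $\gamma\in\Gamma$ once for each $k$ with $\gamma z\in\mcB+pk/l$. Since $\mu(\mcB)=H$,
$$2I=\int_\mcD\sum_{\gamma\in\Sigma(z)}|\Phi(\gamma z)|^2d\mu,\qquad\int_\mcD|\Sigma(z)|\,d\mu=2Hl.$$
We count the members of $\Sigma(z)$ in one class modulo $p$. Their bottom rows $(c,d)$ satisfy
$$\tfrac12(c^2y^2+d^2)\leq|cz+d|^2\leq y/Y,$$
so the number of these rows is
$$\ll\Bigl(1+\frac1{p\sqrt{yY}}\Bigr)\Bigl(1+\frac{\sqrt y}{p\sqrt Y}\Bigr)\ll y^{1/2}\Bigl(1+\frac1{p^2Y}\Bigr).$$
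Congruent matrices with the same bottom row differ by a translation in $p\Zz$. The corresponding points $\gamma z-pk/l$ of $\mcB$ are thus $p/l$-separated, and each row accounts for at most $1+2HYl/p$ members. As $y^{1/2}$ is integrable on $\mcD$, Lemma \ref{bessel} gives
$$I\ll(p+HYl)\Bigl(1+\frac1{p^2Y}\Bigr)+Hlp^{1/2}\ll p+Hlp^{1/2}.$$

\emph{The case $Y<1/(6Hlp)$.} Put $h_k=\smat1{pk}0l$, so that $I=\sum_k\int_{l\mcB}|\Phi(h_kz)|^2d\mu$. On $l\mcB$ we have $|z|\leq3HlY\leq1/(2p)$. Hence for $0\leq t<p$ the inverse of $u_t=\smat10t1$ maps $l\mcB$ into
$$\mcB'=\{|x|\leq6HlY,\ y\geq lY/3\},$$
a region of area $36H$. Therefore
$$pI\leq\int_{\mcB'}\sum_{k=0}^{l-1}\sum_{t=0}^{p-1}|\Phi(h_ku_tz)|^2d\mu.$$
Write $h_ku_t=\gamma_{k,t}h$, where $\gamma_{k,t}\in\Gamma$ and $h$ is one of $l+1$ coset representatives of determinant $l$. The $\gamma_{k,t}$ belonging to a given $h$ are distinct modulo $p$. Indeed $h_ku_t\equiv\smat10{lt}l\bmod p$ determines $t$, and then the coset $\Gamma h_k=\Gamma hu_t^{-1}$ determines $k$. We apply Lemma \ref{bessel} with $m=1$ at each point $hz$. The integrand is $\ll(l+1)p+lp^{3/2}$, and so $I\ll Hlp^{1/2}$.
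\end{proof}

\subsection{Bounding the sum: conclusion}
Let $\mcS$ be the sum in Theorem \ref{thm1}. Since $\sum_{n\leq2X}|\lf(n)|^2\ll X$, we have $|\mcS|^2\ll X(X+l)\|K_1\|_2^2$. This suffices if $X\leq y_0p$, so we assume that $Y:=y_0p/X\leq1$.

Write $V_v(\xi)=\int_\Rr\what{V_v}(u)e(u\xi)\,du$. Fourier inversion on $\Rr$ and on $\Zz/l\Zz$ gives, for each $v\in[y_0,2y_0]$,
$$\mcS=\Bigl(\frac Xl\Bigr)^{1/2}\sum_{k=0}^{l-1}\what{K_1}(-k)\int_\Rr\what{V_v}(u)\,\Phi\Bigl(\frac{p(u+iv)}X+\frac{pk}l\Bigr)du.$$
By Plancherel's formula, $\int|\what{V_v}(u)|^2(1+u^2/Z^2)\,du\ll1$. We apply the Cauchy--Schwarz inequality and average over $v$ to get
$$|\mcS|^2\ll X\|K_1\|_2^2\sum_{k=0}^{l-1}\int_{y_0}^{2y_0}\int_\Rr\Bigl|\Phi\Bigl(\frac{p(u+iv)}X+\frac{pk}l\Bigr)\Bigr|^2\frac{du\,dv}{1+u^2/Z^2}.$$
The range $|u|\leq y_0H$ corresponds to the box $\mcB$, on which $du\,dv\asymp d\mu$. Proposition \ref{boxes} with $H=2^jZ$ gives
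$$|\mcS|^2\ll X\|K_1\|_2^2\sum_{j\geq0}4^{-j}\bigl(p+2^jZlp^{1/2}\bigr)\ll X\|K_1\|_2^2\bigl(p+Zlp^{1/2}\bigr).$$
Since $lp^{1/2}=qq_0^{-1/2}$, Theorem \ref{thm1} is proved.\qed

\section{Proof of Theorem \ref{thm2}}

We keep $F$, $W$, $y_0$ and $V_v$ from \S\ref{secform}. Since $\lambda_\varphi(n,-r)=\lambda_\varphi(n,r)$, it is enough to bound the part $\mcS$ of the sum with $r\geq1$. Let $A(r,n)=\lambda_\varphi(n,r)$ be the coefficients of the dual form, so that $|A(r,n)|=|A(n,r)|$.

\subsection{Quoted results}
We use the bound $\lf(p)\ll p^{1/4}$ (a weak form of \cite{KS}) and the Rankin--Selberg estimates (see \cite[\S12.1]{Gol})
\begin{equation}\label{RS}
\sum_{n\leq x}|\lf(n)|^2\ll x,\qquad\sum_{nr^2\leq x}|A(r,n)|^2\ll x.
\end{equation}

\subsubsection{The Voronoi formula}
Let $U$ be smooth and supported in $[1,2]$, with $U^{(j)}\ll_jT^j$ for some $T\geq1$. Given $k\geq1$ and $D\in\Zz$ we write
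\begin{equation}\label{rcd}
r=(k,D),\qquad k=rc,\qquad D=rd.
\end{equation}
For a function $J$ on $\Zz$ and $x\in k^{-1}\Zz/\Zz$, put
$$\mcA_k^J(D)=r\sum_{n\geq1}A(r,n)J(nr^2)e\Bigl(-\frac{n\bar d}c\Bigr)U\Bigl(\frac{nr^2}X\Bigr),\qquad\what\mcA_k^J(x)=k^{-1/2}\sum_{D\bmod k}\mcA_k^J(D)e(Dx).$$
In this notation the formula of Miller and Schmid (\cite{MS}; see also \cite[\S4]{BK}) reads
$$\mcA_k^1(D)=\frac X{k^2}\sum_\pm\sum_{s|k}s\sum_{n\geq1}A(n,s)S\Bigl(-D,\pm n;\frac ks\Bigr)U^\pm\Bigl(\frac{ns^2X}{k^3}\Bigr).$$
The Mellin transform of $U^\pm$ is $\mathcal{G}^\pm(z)\widetilde U(1-z)$. Here $\mathcal{G}^\pm$ depends only on $\varphi$, is holomorphic for $\re z\geq1/2$, and is $O(|z|^{3\re z-3/2})$ in vertical strips of that half-plane. Plancherel's formula on the line $\re z=1/2+a$ therefore gives
\begin{equation}\label{planch}
\bigl\|\xi^{a+j}(U^\pm)^{(j)}(\xi)\bigr\|_{L^2(0,\infty)}\ll_{a,j}T^{3a+j}\qquad(a,j=0,1,2,\dots).
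\end{equation}
For a reduced fraction $x=a/c$ put $x^*=\bar a/c$. Opening the Kloosterman sums, we find that if $x$ has exact denominator $k/s$, then
\begin{equation}\label{vor}
\what\mcA_k^1(x)=\frac{sX}{k^{3/2}}\sum_\pm\sum_{n\geq1}A(n,s)e(\pm nx^*)U^\pm\Bigl(\frac{ns^2X}{k^3}\Bigr).
\end{equation}

\subsubsection{Sums modulo $p$}
Let $\Kl_2(y)=p^{-1/2}S(y,1;p)$. For $\alpha\in\Fp$ we define a function $J_\alpha$ on $\Fpt$, and an operator $\mcT$ on such functions, by
$$J_\alpha(y)=K_0(y)\Kl_2(\alpha y),\qquad\mcT J(v)=p^{-1/2}\sum_{y\in\Fpt}J(y)\Kl_2(vy).$$
A good sheaf has no slope $1/2$ at infinity, so it is not geometrically isomorphic to a dilate of the rank two Kloosterman sheaf. By Deligne's theorem (and trivially if $\alpha=0$), the mean $\epsilon_\alpha$ of $J_\alpha$ satisfies
\begin{equation}\label{mean}
\epsilon_\alpha\ll p^{-1/2}.
\end{equation}
Moreover, \cite[Prop.~4.5]{LMS} states that for $\mcF$ good and $\alpha,\alpha',\gamma,\gamma',h\in\Fpt$,
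\begin{equation}\label{LMS}
\sum_{t\neq0,h}\mcT J_\alpha\Bigl(\frac\gamma t\Bigr)\ov{\mcT J_{\alpha'}\Bigl(\frac{\gamma'}{t-h}\Bigr)}\ll p^{1/2}.
\end{equation}
(The function $\mcT J_\alpha(\gamma/t)$ is called $Z_{\alpha,1,\gamma}(t)$ there.)

\subsection{First transformations}
By \eqref{RS} we have $\mcS\ll X$. We may therefore assume that
$$X\geq p^3,\qquad X\geq p^2l^4,\qquad Z\leq X.$$
With $C=(2y_0X/p)^{1/2}$, this implies $p\leq C$ and $l^2\leq Cp^{-1/2}$. The Hecke relations give
$$\sum_{nr^2\leq2X,\ p|nr}|\lf(n)|^2\ll(1+|\lf(p)|^2)X/p\ll Xp^{-1/2},$$
so the terms with $p|nr$ contribute $O(Xp^{-1/4})$ to $\mcS$. From now on we set $K_0(0)=0$.

Define
$$g_r(z)=l^{-1/2}\sum_{b\bmod l}\what{K_1}(b)F\Bigl(z-\frac{br^2}l\Bigr),\qquad P_r(x)=\sum_{n\geq1}A(r,n)K_0(nr^2)V_{y_0}\Bigl(\frac{nr^2}X\Bigr)e(-nx).$$
The $n$-th Fourier coefficient of $g_r$ is that of $F$ multiplied by $K_1(nr^2)$. Hence
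\begin{equation}\label{period}
\mcS=\sum_{p\nmid r}\frac{X^{1/2}}r\int_0^1g_r\Bigl(x+\frac{iy_0r^2}X\Bigr)P_r(x)\,dx.
\end{equation}

Fix a smooth $\eta\geq0$ with $\eta(y)=0$ for $y\leq1/2$ and $\eta(y)=1$ for $y\geq\sqrt3/2$, and put
$$\psi(z)=\eta(y)\Big/\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\eta(\im\gamma z).$$
This function is smooth and $1$-periodic. It vanishes for $y\leq1/2$ and equals $1$ for $y\geq2$, so $y^j\partial_x^j\psi\ll_j1$. For $\mathfrak a\in\mathbf{P}^1(\mathbf{Q})$ let $\psi_{\mathfrak a}(z)=\psi(\gamma(pz))$, where $\gamma\in\Gamma$ sends $p\mathfrak a$ to $\infty$. Then $\sum_{\mathfrak a}\psi_{\mathfrak a}=1$.

We insert this partition of unity in \eqref{period}. The finite cusps unfold to integrals over $\Rr$, indexed by the fractions $\bar d/c$ modulo $1$. In each of them we substitute
$$z=\frac{\bar d}c+\frac{r^2w}X,\qquad w=u+iy_0,\qquad dx=\frac{r^2}Xdu.$$
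By \eqref{rcd}, the triples $(r,c,d\bmod c)$ correspond to the pairs $(k,D\bmod k)$. For every such pair put
$$\kappa=\frac k{(k,p)},\qquad z_D=-\frac Dk-\frac X{k^2w},\qquad G_k(D)=g_r\Bigl(\frac{\bar d}c+\frac{r^2w}X\Bigr),\qquad B_k(D)=\psi(pz_D)G_k(D).$$
The matrix $\sigma=\smat{\bar d}*cd\in\Gamma$ sends $z_D$ to $z$. If $p|c$, it follows that $\psi_{\bar d/c}(z)=\psi(pz_D)$. For any $c$, and $p\nmid r$, the point $\gamma(pz)$ in the definition of $\psi_{\bar d/c}(z)$ has height $C^2/(2\kappa^2|w|^2)$. So we may restrict to
\begin{equation}\label{support}
\kappa|w|\leq C.
\end{equation}

Call $k$ \emph{generic} if $k=p\kappa$ with $p\nmid\kappa$ and $\kappa>Cp^{-1/2}$. We obtain $\mcS=\mathrm{Main}+\mathrm{Err}$, where
\begin{equation}\label{main}
\mathrm{Main}=X^{-1/2}\int_{|w|\leq p^{1/2}}\ \sum_{\substack{k\text{ generic}\\\kappa\leq C/|w|}}\ \sum_{D\bmod k}B_k(D)\mcA_k^{K_0}(D)\,du
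\end{equation}
is formed with $U(\xi)=V_{y_0}(\xi)e(-u\xi)$. The terms with $p|D$ in \eqref{main} vanish because $K_0(0)=0$. The term $\mathrm{Err}$ collects the other $k$ and the cusp $\infty$.

\subsection{The $\GL_2$ factor}

\begin{lemma}\label{gl2}
Assume \eqref{support}.
\begin{enumerate}
\item There is an $l$-periodic function $\rho\geq0$, independent of $u$ and of mean $O(\log X)$, such that
$$\sum_{D\bmod k}|G_k(D)|^2\ll k\rho_*(k),\qquad\rho_*(k):=\min\bigl(l,(1+l^2/\kappa)\rho(k)\bigr).$$
\item Write $B_k(D)=k^{-1/2}\sum_x\beta_k(x)e(Dx)$, with $x\in k^{-1}\Zz/\Zz$. If the distance from $l^2x$ to $\Zz$ exceeds $X^\eps l^2|w|/C$, then $\beta_k(x)\ll_{\eps,N}X^{-N}$ for every $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The height $y_k=\im z_D=pC^2/(2k^2|w|^2)$ does not depend on $D$, and \eqref{support} gives
\begin{equation}\label{height}
ky_k\geq C/(2|w|)\geq\kappa/2.
\end{equation}
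The argument of $cz_D+d=-cX/(k^2w)$ depends only on $u$. So, up to a factor of modulus one depending only on $u$, we have
\begin{equation}\label{G}
G_k(D)=(g_r|\sigma)(z_D)=l^{-1/2}\sum_{b\bmod l}\what{K_1}(b)\,(F|h_{b,D})(z_D),
\end{equation}
where
$$h_{b,D}=\sigma^{-1}\begin{pmatrix}l&-br^2\\0&l\end{pmatrix}\sigma=\begin{pmatrix}l-bkD&-bD^2\\bk^2&l+bkD\end{pmatrix}.$$
Integral matrices of determinant $l^2$ that are congruent modulo $l^2$ lie in the same coset $\Gamma h$. Hence $F|h_{b,D}$ depends on $D$ only modulo $l^2$.

We prove (2) first. As $f$ is a cusp form, $y^j\partial_x^jF\ll_j1$. The same holds for $F|h_{b,D}$, since each coset contains an upper triangular matrix. Replacing $D$ by $D+l^2$ in \eqref{G} only moves $z_D$ by $-l^2/k$. The $j$-th difference of $B_k$ with step $l^2$ is therefore
$$\ll_jl^{1/2}\bigl(l^2/(ky_k)\bigr)^j\ll_jl^{1/2}(l^2|w|/C)^j.$$
Its Fourier coefficients are $(e(l^2x)-1)^j\beta_k(x)$, and (2) follows on taking $j$ large.

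For (1), formula \eqref{G} gives $G_k(D)\ll l^{1/2}$. This is the first bound in the minimum, and it allows us to set $\rho(k)=l$ when $l|k$. Let $l\nmid k$. We may take $D=l^2D'$ with $D'$ running modulo $k$, and replace $h_{b,D}$ by $h_{b,0}$. The term $b=0$ of \eqref{G} is $O(1)$. For $b\neq0$ we have $(F|h_{b,0})(z)=F(z/l^2+\ov{bk^2}/l)$, so the other terms add up to
$$\sum_{n\neq0}\frac{\lf(|n|)}{|n|^{1/2}}K_1^*(n\bar k^2)W\Bigl(\frac{ny_k}{l^2}\Bigr)e\Bigl(\frac{n\re z_0}{l^2}\Bigr)e\Bigl(-\frac{nD'}k\Bigr),\qquad K_1^*(n)=l^{-1/2}\sum_{b\neq0}\what{K_1}(b)e\Bigl(\frac{n\bar b}l\Bigr).$$
We have $W(y)\ll e^{-|y|}$, and $y_k/l^2\geq1/(2pl^2)\geq1/X$. By \eqref{height}, the sum of $e^{-|n|y_k/l^2}$ over a class modulo $k$ is $O(1+l^2/\kappa)$. Orthogonality in $D'$, followed by Cauchy--Schwarz in each class, gives the second bound with
$$\rho(k)=1+\sum_{n\neq0}\frac{|\lf(|n|)|^2}{|n|}|K_1^*(n\bar k^2)|^2e^{-|n|/X}.$$
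Finally $K_1^*(0)\ll1$, and $\sum_{n\bmod l}|K_1^*(n)|^2\ll l$ by Parseval. So for every $n$ the mean of $|K_1^*(n\bar k^2)|^2$ over $k$ is $O(1)$, and $\rho$ has mean $O(\log X)$ by \eqref{RS}.
\end{proof}

\subsection{Treatment of $\mathrm{Err}$}
By \eqref{RS}, $\sum_r\int_0^1|P_r|^2dx\ll X$. The cusp $\infty$ occurs only for $r\gg C$, and $\int_0^1|g_r|^2dx\ll\int_0^1|F|^2dx\ll1$ at any height. The weights $\psi_{\mathfrak a}$ are non-negative with sum $1$, so we may apply Cauchy--Schwarz in \eqref{period} before unfolding. With \eqref{support} and Lemma \ref{gl2}(1), this gives
$$|\mathrm{Err}|^2\ll X\Bigl(\sum_{r\gg C}\frac X{r^2}+\sum_{\substack{k\text{ not generic}\\\kappa\leq C}}\frac C\kappa\,k\rho_*(k)\Bigr).$$
These $k$ fall into three families: $k=j\leq C$ with $p\nmid j$; $k=pj$ with $j\leq Cp^{-1/2}$; and $k=p^2j$ with $j\leq C/p$. In each family $\kappa\geq j$, and $\sum_{j\leq M}\rho_*(k)\lesssim M+l^2$ for $M\leq C$. To see this, use $\rho_*\leq l$ for $j\leq l$ and cut the remaining range into intervals of length $l$. Hence
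\begin{equation}\label{err}
|\mathrm{Err}|^2\lesssim X\Bigl(\frac XC+C(C+l^2)+pC(Cp^{-1/2}+l^2)\Bigr)\ll X^2p^{-1/2}.
\end{equation}

\subsection{The $\GL_3$ factor}

\begin{proposition}\label{gl3}
Let $1\leq R\ll X^{1/2}$, $T\leq X^2$ and $\nu\geq1$. For each $k=p\kappa$ with $\kappa\leq R$ and $p\nmid\kappa$, let $\beta_k$ be any function on $k^{-1}\Zz/\Zz$ whose support has at most $\nu$ points in each coset of $p^{-1}\Zz/\Zz$. Put $\|\beta\|^2=\sum_{k,x}|\beta_k(x)|^2$. Then
$$\Bigl|\sum_{k,x}\beta_k(x)\what\mcA_k^{K_0}(x)\Bigr|^2\lesssim X\|\beta\|^2\Bigl(\frac{(pRT)^3}X+\nu p^{1/2}R^2T+\frac{\nu X}p\Bigr).$$
\end{proposition}

\begin{proof}
\emph{Removing $K_0$.} We parametrise $k^{-1}\Zz/\Zz$ by $x_{m,\alpha}=m/\kappa-\alpha\kappa/p$, with $m\bmod\kappa$ and $\alpha\bmod p$. By definition,
$$\what\mcA_k^J(x)=k^{-1/2}\sum_{r|k}r\sum_{n\geq1}A(r,n)J(nr^2)S(kx,-n;k/r)U\Bigl(\frac{nr^2}X\Bigr).$$
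For $x=x_{m,\alpha}$ and $r|\kappa$, the Kloosterman sum equals $S(m,-\bar pn;\kappa/r)S(\alpha,nr^2;p)$. For $p|r$ it does not depend on $\alpha$.

A character $\chi$ of $\Fpt$ with Gauss sum $\tau(\chi)$ satisfies $\mcT\chi=p^{-1}\tau(\chi)^2\bar\chi$. So $\mcT$ has norm at most $1$, and it is an involution on the functions of mean zero. Put
$$Y_\alpha=\mcT(J_\alpha-\epsilon_\alpha)=\mcT J_\alpha-\epsilon_\alpha/p.$$
Then $Y_\alpha$ has mean zero and $J_\alpha=\mcT Y_\alpha+\epsilon_\alpha$. It follows that for all $y\in\Fp$, including $y=0$,
$$K_0(y)S(\alpha,y;p)=p^{-1/2}\sum_{v\neq0}Y_\alpha(v)S(v,y;p)+p^{1/2}\epsilon_\alpha\mathbf{1}_{y\neq0}.$$
Consequently
\begin{equation}\label{untwist}
\what\mcA_k^{K_0}(x_{m,\alpha})=p^{-1/2}\sum_{v\neq0}Y_\alpha(v)\what\mcA_k^1(x_{m,v})+\epsilon_\alpha E_\kappa(m),
\end{equation}
where
$$E_\kappa(m)=\kappa^{-1/2}\sum_{r|\kappa}r\sum_{p\nmid n}A(r,n)S(m,-\bar pn;\kappa/r)U\Bigl(\frac{nr^2}X\Bigr).$$
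Here the terms with $p|r$ contribute nothing to either side of \eqref{untwist}, since $K_0(0)=0$ and $Y_\alpha$ has mean zero. By Parseval's identity in $m$, the classical large sieve and \eqref{RS},
$$\sum_{\kappa,m}|E_\kappa(m)|^2\leq\sum_rr^2\sum_{c\leq R/r}\ \sum_{\substack{a\bmod c\\(a,c)=1}}\Bigl|\sum_{p\nmid n}A(r,n)e\Bigl(\frac{an}c\Bigr)U\Bigl(\frac{nr^2}X\Bigr)\Bigr|^2\ll(X+R^2)X.$$
By \eqref{mean}, the last term of \eqref{untwist} thus contributes $O((\nu/p)^{1/2}X\|\beta\|)$ to our sum, which is admissible. Let $M$ be the contribution of the first term.

\emph{Applying the Voronoi formula.} Let $s=(m,\kappa)$, and write $m/\kappa=a/c$ with $c=\kappa/s$. For $v\neq0$ the fraction $x_{m,v}$ has denominator $k/s$, and
$$x_{m,v}^*=\theta+\frac tp,\qquad\theta=\frac{\ov{ap^2}}c,\qquad tv\equiv\gamma:=-\ov{\kappa c^2}\bmod p.$$
For fixed $s$ we index the pairs $(\kappa,m)$ by the distinct fractions $\theta\in[0,1)$. Their denominators are prime to $p$ and at most $R/s$. Put
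$$b_\theta^2=\sum_\alpha|\beta_k(x_{m,\alpha})|^2,\qquad Q_\theta(t)=p^{-1/2}\sum_\alpha\beta_k(x_{m,\alpha})Y_\alpha(\gamma/t),\qquad Q_\theta(0)=0.$$
We claim that
\begin{equation}\label{Q}
\sum_{t\bmod p}Q_\theta(t)\ov{Q_{\theta'}(t-h)}\ll\begin{cases}b_\theta b_{\theta'}&\text{if }p|h,\\\nu p^{-1/2}b_\theta b_{\theta'}&\text{if }p\nmid h.\end{cases}
\end{equation}
In $\ell^2$-norm, $Y_\alpha$ is $O(p^{1/2})$, while $Y_0$ and $Y_\alpha-\mcT J_\alpha$ are $O(1)$. So \eqref{LMS} holds for the $Y_\alpha$, for all $\alpha,\alpha'\in\Fp$, and this gives the second case. Next, the part $\alpha\neq0$ of $Q_\theta$ is obtained from $\alpha\mapsto\beta_k(x_{m,\alpha})$ by applying $\mcT$, multiplying by $K_0$, subtracting the mean, applying $\mcT$ again and permuting $\Fpt$. Each of these maps is bounded on $\ell^2$, which gives the first case.

We insert \eqref{vor}, together with a smooth partition $1=\sum_L\eta_0(ns^2/L)$, where $L=1,2,4,\dots$ and $\eta_0$ is supported in $[1/2,2]$. Cauchy--Schwarz in $(s,n)$ and \eqref{RS} give
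\begin{equation}\label{M}
M\ll X^{1/2}\sum_\pm\sum_L\Bigl(L\sum_s\Omega_s\Bigr)^{1/2},\qquad\Omega_s=\sum_n\Bigl|\sum_{\theta,t}Q_\theta(t)U_\theta(n)e\Bigl(\pm n\Bigl(\theta+\frac tp\Bigr)\Bigr)\Bigr|^2,
\end{equation}
where
$$U_\theta(\xi)=\Bigl(\frac{s^2X}{k^3}\Bigr)^{1/2}U^\pm\Bigl(\frac{\xi s^2X}{k^3}\Bigr)\eta_0\Bigl(\frac{\xi s^2}L\Bigr).$$
Put $L_0=(pRT)^3/X$, $\omega=\min(1,L_0/L)$ and $\delta=Ts^2/L$. The cases $a=0,1$ of \eqref{planch} give $\|U_\theta^{(j)}\|_{L^2}\ll_j\omega\delta^j$.

\emph{Spacing.} After two integrations by parts, the Fourier transform of $U_\theta\ov{U_{\theta'}}$ at $\xi$ is seen to be $O(\omega^2(1+|\xi|/\delta)^{-2})$. Poisson summation in $n$ therefore gives
$$\Omega_s\ll\omega^2\sum_{\theta,\theta'}\sum_{h\in\Zz}\Bigl(1+\frac{|\theta-\theta'+h/p|}\delta\Bigr)^{-2}\Bigl|\sum_tQ_\theta(t)\ov{Q_{\theta'}(t-h)}\Bigr|.$$
We use \eqref{Q} and $2b_\theta b_{\theta'}\leq b_\theta^2+b_{\theta'}^2$, and fix $\theta$. The points $\theta'-h/p$ with $p|h$ are $(s/R)^2$-separated, so their weights add up to $O(1+R^2T/L)$. The points with $p\nmid h$ are at distance at least $s^2/(pR^2)$ from each other and from $\theta$, so their weights add up to $O(pR^2T/L)$. Hence
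$$L\sum_s\Omega_s\ll\omega^2\bigl(L+\nu p^{1/2}R^2T\bigr)\|\beta\|^2.$$
Summing over $L$ in \eqref{M} gives $|M|^2\lesssim X\|\beta\|^2(L_0+\nu p^{1/2}R^2T)$, as required.
\end{proof}

\subsection{Bounding the sum: the final steps}
Fix $u$ in \eqref{main}. The sum over $D$ equals $\sum_x\beta_k(x)\what\mcA_k^{K_0}(x)$. We discard the negligible coefficients of Lemma \ref{gl2}(2). As $x$ runs over a coset of $p^{-1}\Zz/\Zz$, so does $l^2x$. Proposition \ref{gl3} therefore applies with
$$R=C/|w|,\qquad T=Z|w|,\qquad\nu=1+2X^\eps pl^2|w|/C.$$
Generic moduli have $\kappa>l^2$, so Lemma \ref{gl2}(1) gives
$$\|\beta\|^2\ll\sum_{l^2<\kappa\leq R}p\kappa\rho(p\kappa)\lesssim pR^2\ll X/|w|^2.$$
Since $|w|\leq p^{1/2}$, we have $X/p\ll p^{1/2}R^2T$, and the third term in Proposition \ref{gl3} is dominated by the second. The first two terms are
$$\lesssim\Lambda:=Z^3X^{1/2}p^{3/2}+ZXp^{-1/2}+ZX^{1/2}pl^2.$$
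It follows that
$$\mathrm{Main}\lesssim(X\Lambda)^{1/2}\int_{|w|\leq p^{1/2}}\frac{du}{|w|}\lesssim Z^{3/2}X^{3/4}p^{3/4}+Z^{1/2}Xp^{-1/4}+Z^{1/2}X^{3/4}p^{1/2}l.$$
Together with \eqref{err} and $p^{1/2}l=qq_0^{-1/2}$, this proves Theorem \ref{thm2}.\qed

\begin{thebibliography}{KLMS}

\bibitem[AHLS]{AHLS} K. Aggarwal, R. Holowinsky, Y. Lin and Q. Sun, \emph{The Burgess bound via a trivial delta method}, arXiv:1803.00542.

\bibitem[BK]{BK} V. Blomer and R. Khan, \emph{Twisted moments of $L$-functions and spectral reciprocity}, Duke Math. J. \textbf{168} (2019).

\bibitem[BM]{BM} V. Blomer and D. Mili\'cevi\'c, \emph{$p$-adic analytic twists and strong subconvexity}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015).

\bibitem[FKM]{FKM} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{Algebraic twists of modular forms and Hecke orbits}, Geom. Funct. Anal. \textbf{25} (2015).

\bibitem[FKM2]{FKM2} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{The sliding-sum method for short exponential sums}, arXiv:1307.0135.

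\bibitem[FKMS]{FKMS} \'E. Fouvry, E. Kowalski, Ph. Michel and W. Sawin, \emph{Lectures on applied $\ell$-adic cohomology}, Contemp. Math. \textbf{740} (2019).

\bibitem[Gol]{Gol} D. Goldfeld, \emph{Automorphic forms and $L$-functions for the group $\GL(n,\Rr)$}, Cambridge Univ. Press, 2006.

\bibitem[Han]{Han} A. Han, \emph{Subconvexity for $\GL(3)\times\GL(2)$ $L$-functions in the $\GL(2)$ spectral aspect}, arXiv:2612.09870.

\bibitem[Jut]{Jut} M. Jutila, \emph{Lectures on a method in the theory of exponential sums}, Tata Institute, 1987.

\bibitem[KS]{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[KLMS]{KLMS} E. Kowalski, Y. Lin, Ph. Michel and W. Sawin, \emph{Periodic twists of $\GL_3$-automorphic $L$-functions}, Forum Math. Sigma \textbf{8} (2020).

\bibitem[LM]{LM} Y. Lin and Ph. Michel, \emph{On algebraic twists with composite moduli}, arXiv:2304.08149 (2023).

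\bibitem[LM2]{LM2} Y. Lin and Ph. Michel, \emph{On algebraic twists with composite moduli, II}, arXiv:2605.06363.

\bibitem[LMS]{LMS} Y. Lin, Ph. Michel and W. Sawin, \emph{Algebraic twists of $\GL_3\times\GL_2$ $L$-functions}, Amer. J. Math. \textbf{145} (2023).

\bibitem[MS]{MS} S. D. Miller and W. Schmid, \emph{Automorphic distributions, $L$-functions, and Voronoi summation for $\GL(3)$}, Ann. of Math. \textbf{164} (2006).

\bibitem[Mun]{Mun} R. Munshi, \emph{Subconvexity for $\GL(3)\times\GL(2)$ $L$-functions in $t$-aspect}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem[Nad]{Nad} V. A. Nadarajan, \emph{Algebraic twists of $\GL(2)$ automorphic forms}, arXiv:2412.15722.

\bibitem[Sha]{Sha} P. Sharma, \emph{Subconvexity for $\GL(3)\times\GL(2)$ twists}, Adv. Math. \textbf{404} (2022).

\bibitem[Ven]{Ven} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. \textbf{172} (2010).

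\end{thebibliography}
\end{document}
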